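\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\DD}{{\cal D}}
\newcommand{\Hs}{{\rm D}^2}
\newcommand{\ac}{^{\rm ac}}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\MA}{MA}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Compensated integrability. \\ The determinantal measure of a positive tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serre's inequality bounds the integral of $(\det A)^{\frac1{d-1}}$ in terms of the mass of $\Div A$, when the $d\times d$ tensor $A$ is positive semi-definite. We prove that the integrand is the absolutely continuous part of a canonical measure, and that the whole measure obeys the same bound. The bound can even be lowered to the volume of the convex body that Minkowski's Problem attaches to $\Div A$. For the cofactor matrix of a Hessian, we recover the Monge--Amp\`ere measure. For a general tensor, the atoms are computed from tangent cones, which exist at every point. The measure is upper semi-continuous under weak convergence, up to a defect carried by hypersurfaces. It is exactly the relaxation of Serre's functional, when the approximating tensors are not required to be symmetric.
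\end{abstract}

\section{Introduction}

Throughout the paper $d\ge2$, and $d'=\frac d{d-1}$. We consider tensors $A$ over an open subset of $\R^d$, with values in the cone ${\bf Sym}_d^+$ of positive semi-definite matrices. Their entries and their row-wise divergence $\Div A$ are Radon measures. When $\Div A=0$, one speaks of a DPT. The density of $A$ with respect to the Lebesgue measure is $A\ac$.

The basic theorem of Compensated Integrability is due to Serre \cite{Ser_DPT,Ser_CI}. If $A$ and $\Div A$ have finite masses over $\R^d$, then
\begin{equation}\label{eq:serre}
\int_{\R^d}(\det A\ac)^{\frac1{d-1}}dx\le c_d\|\Div A\|^{d'},\qquad c_d=\frac1{d\,|S^{d-1}|^{\frac1{d-1}}}\,,
\end{equation}
where $\|\cdot\|$ is the total mass. Applied to an extension by zero, this is Theorem 2.2 of \cite{Ser_CI}. The constant is optimal, and so is the exponent \cite{DT1}.

Yet the left-hand side misses something. If $\psi$ is a smooth convex function, the cofactor matrix $\widehat{\Hs\psi}$ is a DPT and the integrand is $\det\Hs\psi$. If $\psi$ is a norm, the integrand vanishes almost everywhere, although the Monge--Amp\`ere measure of $\psi$ is a non-zero Dirac mass. For this reason, Section 2.4 of \cite{Ser_CI} suggests that $(\det A)^{\frac1{d-1}}$ should be given a singular part. This was done in \cite{Ser_HS} at points around which the tensor is divergence-free and exactly homogeneous of degree $1-d$. For tensors that are locally carried by a graph, the resulting {\em determinantal masses} were added to the left-hand side of (\ref{eq:serre}). In another direction, the right-hand side was replaced in \cite{Ser_mix} by a multiple of $\prod_i\|(\Div A)_i\|^{\frac1{d-1}}$.

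The same issue arises with weak limits. De Rosa, Serre \& Tione \cite{DST} proved that the functional is weakly upper semi-continuous in $L^p$ for $p>d'$, under a bound of the divergence. De Rosa \& Tione \cite{DT2} estimated the absolutely continuous part of the limit of $(\det A_j)^{\frac1{d-1}}$, and described its concentrations in the critical space $L^{d'}$. That description fails below $L^{d'}$. Other developments concern different cones \cite{GRS}, or the mass of tensors carried by thin sets \cite{DGPR}. As far as we know, no singular part has been defined for a general tensor.

\bigskip

We construct it here, under no other hypothesis than those of (\ref{eq:serre}). To each tensor we attach a non-negative measure $\DD(A)$, which depends locally upon $A$, and we prove
\begin{equation}\label{eq:intro}
\int_{\R^d}(\det A\ac)^{\frac1{d-1}}dx+\sum_{x\in\R^d}V(S_x)+\|\DD^{\rm sc}(A)\|=\|\DD(A)\|\le V(S_{\Div A})\le c_d\|\Div A\|^{d'}.
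\end{equation}
Here $V(S)$ is the volume of the convex body whose surface area measure is $S$. The measure $S_x$ describes the tangent cone of $A$ at $x$, while $S_{\Div A}$ is the distribution of the directions of $-\Div A$. The singular continuous part $\DD^{\rm sc}(A)$ can be carried by a hypersurface or by a Cantor set. There are tensors for which it is the only non-zero term on the left, and for which the first inequality is an equality.

Section \ref{s:CI} contains the construction and the functional inequalities, for the torus, the whole space, bounded domains and slabs. The main statement is Theorem \ref{th:main}.

Section \ref{s:weak} explains why $\DD$ is the right object. It controls the weak limits of $(\det A_j)^{\frac1{d-1}}$, singular parts included, with no $L^p$ bound of the sequence. A loss of mass in $\Div A_j$ matters only if it takes place on hypersurfaces. Conversely, $\DD(A)$ is such a limit, for a suitable sequence of smooth tensors. In the latter statement, and in that one only, we need to allow skew-symmetric parts.

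Section \ref{s:sing} computes the singular part. We identify the atoms, prove that $\DD(\widehat{\Hs\psi})$ is the Monge--Amp\`ere measure of every convex $\psi$, and give cases of equality. We also show that there is no singular part when $A\in L^{d'}$, as anticipated in \cite{Ser_CI}.

\bigskip

Several ideas are borrowed. Testing $A$ against the solution of a Monge--Amp\`ere equation is Serre's method. Our product of $A$ with a non-smooth Hessian follows Bedford \& Taylor \cite{BT} and Anzellotti \cite{Anz}; see \cite{Lag,Ber} for its divergence-free real version, and \cite{CDM} for semi-continuous choices of a pairing. The definition of $\DD$ is modelled on the mixed Monge--Amp\`ere inequality \cite{Din,Le}, and can be viewed as a local form of the volume of curve classes studied by Lehmann \& Xiao \cite{LX}. When $A=fI_d$, the use of Minkowski's Problem to optimize the Sobolev inequality goes back to Lutwak, Yang \& Zhang \cite{LYZ}.

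\section{Compensated integrability}\label{s:CI}

\subsection{Notations and classical tools}

We write $M:N=\Tr(M^TN)$. The arrow $\wk$ denotes the convergence of measures against compactly supported continuous functions, and $w^\epsilon$ is a standard mollification of $w$. If $\mu,\nu\ge0$ and $\nu=g\mu+\nu'$ with $\nu'\perp\mu$, we set $\mu^{1/d'}\nu^{1/d}=g^{1/d}\mu$. This geometric mean can be computed from the densities with respect to any common reference measure.

For a convex function $\theta$, the one-sided directional derivative is
\begin{equation}\label{eq:dir}
\theta'(x;\xi)=\max_{p\in\partial\theta(x)}p\cdot\xi=\inf_{t>0}\frac{\theta(x+t\xi)-\theta(x)}t\,,
\end{equation}
and the Monge--Amp\`ere measure is $\MA(\theta)(E)=|\partial\theta(E)|$. The density of $\Hs\theta$ with respect to $dx$ is $\nabla^2\theta$. A convex body $K$ is compact with non-empty interior, and $h_K$ is its support function. We use the following facts.

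\begin{itemize}
\item[(M1)] If $\theta_j\to\theta$ locally uniformly, then $\MA(\theta_j)\wk\MA(\theta)$ (\cite{Gut}, Chapter 1). The absolutely continuous part of $\MA(\theta)$ is $\det\nabla^2\theta\,dx$ (\cite{McC}, Section 4).
\item[(M2)] If $K$ is a convex body and $\nu\ge0$ has compact support and mass $|K|$, there is a convex $\theta:\R^d\to\R$ with $\partial\theta(\R^d)\subset K$ and $\MA(\theta)=\nu$. It is the Legendre transform, over $K$, of Brenier's potential \cite{Bre} from $dx|_K$ to $\nu$.
\item[(M3)] Let $\theta$ be convex over $\R^d$, and $\nu_j\ge0$ be finite measures over an open ball $B$. There is a unique convex $\theta_j\in C(\overline B)$ with $\MA(\theta_j)=\nu_j$ in $B$ and $\theta_j=\theta$ on $\partial B$ (\cite{Gut}, Chapter 1). If $\|\nu_j\|$ is bounded and $\nu_j\wk\MA(\theta)$ in $B$, then $\theta_j\to\theta$ locally uniformly. Indeed, let $u$ be the solution for the zero measure. The comparison principle and Aleksandrov's estimate give $0\le u-\theta_j\le C\,{\rm dist}(\cdot,\partial B)^{1/d}$, and one concludes with (M1) and uniqueness.
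\end{itemize}

We also recall that for $M\in{\bf Sym}_d^+$,
\begin{equation}\label{eq:agm}
d\,(\det M)^{\frac1d}=\inf\{M:N\ ;\ N\in{\bf Sym}_d^+,\ \det N=1\}.
\end{equation}

Finally, let $S\ge0$ be a finite measure over $S^{d-1}$ with $\int e\,dS(e)=0$. We define
\begin{equation}\label{eq:V}
V(S)=\inf_K\left(\frac1{d\,|K|^{1/d}}\int_{S^{d-1}}h_K\,dS\right)^{d'},
\end{equation}
where $K$ runs over the convex bodies. If $S$ is carried by a hyperplane, long cylinders show that $V(S)=0$. Otherwise, Minkowski's existence theorem provides a convex body whose surface area measure is $S$, and Minkowski's first inequality says that its volume is $V(S)$; see \cite{Sch}, Sections 8.2 and 7.2.

\subsection{The product of a tensor with a Hessian}

Since we test only against gradients, we may enlarge the framework at no cost.

\begin{defin}
A {\em pair} over an open set $\Omega$ consists of Radon measures $A$ and $F$, with values in ${\bf Sym}_d^+$ and $\R^d$ respectively, such that $\dv(\Div A-F)=0$. We write $F=-n|F|$, where $n(x)$ is a unit vector.
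\end{defin}

The main example is $(A,\Div A)$. Another one is $(\frac12(M+M^T),\Div M)$, where $M$ is a non-symmetric tensor with $\xi^TM\xi\ge0$ for all $\xi$.

For a smooth function $w$, let us form the measure
$$Lw=A:\Hs w+F\cdot\nabla w.$$
The definition of a pair says that $L\zeta$ has integral zero for every test function $\zeta$. Choosing $\zeta=\phi w$ with $\phi\in C_c^\infty(\Omega)$, we get
\begin{equation}\label{eq:ibp}
\langle Lw,\phi\rangle=-\int w\,L\phi-2\int A:\nabla\phi\otimes\nabla w.
\end{equation}
We call $w$ {\em semi-convex} if it is locally the sum of a convex function and a smooth one.

\begin{lemma}\label{l:L}
If $w$ is semi-convex, $Lw^\epsilon$ has a limit in the sense of distributions, denoted $Lw$. If the pairs $(A_j,F_j)\wk(A,F)$, and the convex functions $\theta_j$ tend to $\theta$ locally uniformly, then $L_j\theta_j\to L\theta$ in the sense of distributions.
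\end{lemma}

\bepr
We may assume that $\Omega$ is a ball and $w$ is convex. Fix test functions $\phi$ and $\chi\ge0$, with $\chi=1$ on the support of $\phi$. Let $\theta,\eta$ be smooth and convex, $u=\theta-\eta$, and let $\delta$ be the maximum of $|u|$ over the support of $\chi$. The constants below depend only on $\phi,\chi$ and on upper bounds, over this support, of the masses of $A,F$ and the $C^1$ norms of $\theta,\eta$.

By (\ref{eq:ibp}), the non-negative measures $\chi A:\Hs\theta$ and $\chi A:\Hs\eta$ have masses at most $C$. Hence $\int\chi|Lu|\le C$. Applying (\ref{eq:ibp}) to $u^2$, we find
$$2\int\chi\,A:\nabla u\otimes\nabla u=\langle L(u^2),\chi\rangle-2\int\chi u\,Lu\le C\delta.$$
With (\ref{eq:ibp}) and the Cauchy--Schwarz inequality, this gives
$$|\langle L\theta-L\eta,\phi\rangle|\le C\sqrt\delta.$$
Locally bounded families of convex functions are locally equi-Lipschitz. Therefore $\langle Lw^\epsilon,\phi\rangle$ is Cauchy, and the estimate extends to non-smooth convex functions. For the last claim, write
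$$L_j\theta_j-L\theta=(L_j\theta_j-L_j\theta^\epsilon)+(L_j-L)\theta^\epsilon+(L\theta^\epsilon-L\theta),$$
and let $j\to\infty$, then $\epsilon\to0$.
\enpr

We now define, for semi-convex $w$,
\begin{equation}\label{eq:pairing}
A[w]:=Lw+w'(x;n(x))\,|F|.
\end{equation}
This expression is local, additive and positively homogeneous in $w$. It equals $A:\Hs w$ where $w$ is smooth.

\begin{lemma}\label{l:pair}
Let $\theta$ be convex.
\begin{enumerate}
\item $A[\theta]$ is a measure, and $A[\theta]\ge A\ac:\nabla^2\theta\,dx\ge0$.
\item If $\theta$ is $1$-Lipschitz and $B_r\subset B_{2r}\Subset\Omega$ are concentric balls, then
$$A[\theta](B_r)\le C_d\left(r^{-1}\Tr A(B_{2r})+|F|(B_{2r})\right).$$
\item If $\Omega=\R^d$, the masses of $A$ and $F$ are finite and $\theta$ is Lipschitz, then
$$\|A[\theta]\|=\int\theta'(x;n(x))\,d|F|.$$
\end{enumerate}
\end{lemma}

\bepr
For a test function $\phi\ge0$, we have
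$$\int\phi\,A\ac:\Hs\theta^\epsilon\,dx\le\int\phi\,A:\Hs\theta^\epsilon=\langle L\theta^\epsilon,\phi\rangle+\int\phi\,\nabla\theta^\epsilon\cdot n\,d|F|.$$
On the left, $\Hs\theta^\epsilon\to\nabla^2\theta$ almost everywhere. On the right, $\nabla\theta^\epsilon$ is bounded, and (\ref{eq:dir}) gives $\limsup\nabla\theta^\epsilon(x)\cdot\xi\le\theta'(x;\xi)$ everywhere. Fatou's Lemma, used on both sides, proves the first point.

Take now $\phi=\phi_0((x-x_0)/r)$, where $0\le\phi_0\le1$ is supported in $B_2$ and equals $1$ in $B_1$. We may assume $\theta(x_0)=0$. Then (\ref{eq:ibp}) yields
$$|\langle L\theta,\phi\rangle|\le C_d\,{\rm Lip}(\theta)\,\left(r^{-1}\Tr A+|F|\right)(B_{2r}\setminus B_r).$$
The second point follows, and so does the third as $r\to\infty$.
\enpr

\subsection{The determinantal measure}

For smooth data, (\ref{eq:agm}) characterizes $(\det A)^{\frac1{d-1}}$ as the largest function $g$ such that $d\,g^{1/d'}(\det\Hs\theta)^{1/d}\le A:\Hs\theta$ for all convex $\theta$. Both sides of this inequality now make sense for measures.

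\begin{defin}
A Radon measure $\mu\ge0$ over $\Omega$ is {\em dominated} by the pair $(A,F)$ if, for every convex $\theta:\R^d\to\R$,
\begin{equation}\label{eq:dom}
d\,\mu^{1/d'}\MA(\theta)^{1/d}\le A[\theta]\qquad\hbox{in }\Omega.
\end{equation}
\end{defin}

A convex function over a ball coincides, near each point, with a convex function over $\R^d$. Thus (\ref{eq:dom}) holds for such functions too. A non-negative measure smaller than a dominated one is dominated.

Let $\mu$ be dominated, $E\Subset\Omega$ be a Borel set with $\mu(E)>0$, and $K$ be a convex body. Let $\theta$ be given by (M2) for $\nu=\frac{|K|}{\mu(E)}\,\mu|_E$. Then (\ref{eq:dom}) gives
\begin{equation}\label{eq:key}
d\,|K|^{1/d}\mu(E)^{1/d'}\le A[\theta](E),\qquad\partial\theta(\R^d)\subset K.
\end{equation}
When $K$ is the unit ball, Lemma \ref{l:pair} turns this into
\begin{equation}\label{eq:loc}
\mu(B_r)\le C_d\left(r^{-1}\Tr A(B_{2r})+|F|(B_{2r})\right)^{d'}\qquad(B_{2r}\Subset\Omega).
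\end{equation}

\begin{thm}\label{th:def}
Every pair dominates a largest Radon measure $\DD(A,F)$. If two pairs coincide in an open set, so do their measures. The absolutely continuous part of $\DD(A,F)$ is $(\det A\ac)^{\frac1{d-1}}dx$.
\end{thm}

We call $\DD=\DD(A,F)$ the {\em determinantal measure}, and write $\DD(A)$ when $F=\Div A$.

\bigskip

\bepr
If $\mu_1,\mu_2$ are dominated, so is their maximum, by the Hahn decomposition of $\mu_1-\mu_2$. The dominated measures thus form a directed family, which is locally bounded by (\ref{eq:loc}). Its supremum is a Radon measure. Exhausting $\Omega$ by compact sets, we see that it is the limit of an increasing sequence in the family. It is therefore dominated, by monotone convergence. Locality follows from that of (\ref{eq:dom}), since restrictions of dominated measures to compact sets are dominated.

By (M1), (\ref{eq:agm}) and Lemma \ref{l:pair}, the measure $\min\{k,(\det A\ac)^{\frac1{d-1}}\}\,dx$ is dominated for every $k$. Conversely, let $g$ be the density of $\DD$. Taking $\theta=\frac12x^TNx$ with $\det N=1$, we have $d\,g^{1/d'}\le A\ac:N$ almost everywhere. Let $N$ run over a countable dense set. Then (\ref{eq:agm}) gives $g\le(\det A\ac)^{\frac1{d-1}}$.
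\enpr

\subsection{Periodic case}

\begin{thm}\label{th:per}
Let $A$ be a measure-valued DPT over $\T=\R^d/\Gamma$, with mean value $\bar A=A(\T)/|\T|$. Then
$$\frac{\DD(A)(\T)}{|\T|}\le(\det\bar A)^{\frac1{d-1}}.$$
\end{thm}

\bepr
We view $A$ as a periodic tensor over $\R^d$, so that $\DD$ is periodic too. Let $m$ be its mean value, which we may assume positive. Choose smooth positive periodic functions $f_k$ of mean $m$, with $f_k\,dx\wk\DD$, and let $N\in{\bf Sym}_d^+$ have determinant $m$.

A theorem of Li \cite{YYL} provides a smooth convex $\theta_k=\frac12x^TNx+\rho_k$, with $\rho_k$ periodic, such that $\det\Hs\theta_k=f_k$. Since $\Hs\rho_k\ge-N$, the $\rho_k$ are equi-Lipschitz. Up to constants and to a subsequence, $\theta_k\to\theta$ with $\MA(\theta)=\DD$. The mean value of $A[\theta_k]$ is $\bar A:N$. By Lemma \ref{l:L}, so is that of $A[\theta]=L\theta$. Now (\ref{eq:dom}) reads $d\,\DD\le A[\theta]$, whence $d\,m\le\bar A:N$. Minimizing over $N$, we obtain $m\le(m\det\bar A)^{1/d}$.
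\enpr

\subsection{Whole space, bounded domains and slabs}

When $F$ has finite mass, let $S_F$ be the image of $|F|$ under the map $n$. This is a measure over $S^{d-1}$, of mass $\|F\|$. Our main result is the following.

\begin{thm}\label{th:main}
Let $(A,F)$ be a pair of finite masses over $\R^d$, for instance $F=\Div A$. Then $\int e\,dS_F(e)=0$, and
\begin{equation}\label{eq:main}
\|\DD(A,F)\|\le V(S_F)\le\frac1{d\,|S^{d-1}|^{\frac1{d-1}}}\,\|F\|^{\frac d{d-1}}.
\end{equation}
\end{thm}

\bepr
The first claim is the third point of Lemma \ref{l:pair}, for linear $\theta$. Let $K$ be a convex body and $E$ be a ball with $\DD(E)>0$. The function $\theta$ in (\ref{eq:key}) satisfies $\theta'(x;\xi)\le h_K(\xi)$. The same lemma therefore gives
$$d\,|K|^{1/d}\DD(E)^{1/d'}\le\int h_K(n)\,d|F|=\int h_K\,dS_F.$$
We let $E$ increase to $\R^d$ and minimize over $K$. The second inequality is the choice of the unit ball in (\ref{eq:V}).
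\enpr

Let $\Omega$ be a smooth bounded domain or a slab, and suppose that $A$, $\Div A$ and the normal trace $A\vec n$ are finite measures. The extension $\tilde A$ by zero satisfies $\|\Div\tilde A\|=\|A\vec n\|+\|\Div A\|$. Since $\DD$ is local, we obtain
\begin{equation}\label{eq:bdd}
\DD(A)(\Omega)\le V(S_{\Div\tilde A})\le c_d\left(\|A\vec n\|_{{\cal M}(\partial\Omega)}+\|\Div A\|_{{\cal M}(\Omega)}\right)^{d'}.
\end{equation}
Theorems 2.2 and 2.3 of \cite{Ser_CI} follow by discarding the middle term and the singular part of $\DD(A)$.

\paragraph{Remark.} Each choice of $K$ gives an explicit bound. Boxes with half-sides $1/\|F_i\|$ yield
\begin{equation}\label{eq:prod}
\|\DD(A,F)\|\le\prod_{i=1}^d\left(\frac{\|F_i\|}2\right)^{\frac1{d-1}}.
\end{equation}
This strengthens the product estimate of \cite{Ser_mix}, and the constant is now optimal (Section \ref{ss:eq}). Consider next a DPT over $(0,\tau)\times\R^{k}$, $k=d-1$, whose first column is $(\rho,m)$, as in gas dynamics. Let $M$ be the conserved total mass and $P=\|m(0)\|+\|m(\tau)\|$. The cylinder $[-a,a]\times B^k$, where $B^k$ is the unit ball and $2a=P/(kM)$, gives
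$$\DD(A)((0,\tau)\times\R^k)\le\frac Pk\left(\frac M{|B^k|}\right)^{\frac1k}.$$

\section{Weak limits}\label{s:weak}

\subsection{Upper semi-continuity}

If $F_j\wk F$, then up to a subsequence $|F_j|\wk|F|+\tau$, with a {\em defect} $\tau\ge0$.

\begin{thm}\label{th:usc}
Let $(A_j,F_j)\wk(A,F)$ be pairs over $\Omega$, with $|F_j|\wk|F|+\tau$. Let $0\le\mu_j\le\DD(A_j,F_j)$ and $\mu_j\wk\mu$. Then there is a countable union $\Sigma$ of Lipschitz hypersurfaces such that
$$\mu\le\DD(A,F)+\mu',\qquad\hbox{where }\mu'\ll\tau|_\Sigma.$$
In particular $\mu\le\DD(A,F)$ if $\tau$ charges no Lipschitz hypersurface, for instance if the $A_j$ are DPTs and $F_j=0$.
\end{thm}

One cannot pass to the limit in (\ref{eq:dom}) with a fixed $\theta$, because $\mu_j$ may be singular with respect to $\MA(\theta)$ for every $j$. We shall adapt the convex function to $\mu_j$.

\bigskip

\bepr
Take a finite measure with the same null sets as $\tau$, and maximize it among the countable unions of Lipschitz hypersurfaces. We obtain $\Sigma$ such that $\tau(\Sigma'\setminus\Sigma)=0$ for every other such union $\Sigma'$. The Lebesgue decomposition gives $\mu=\mu'+\mu|_G$ with $\mu'\ll\tau|_\Sigma$ and $\tau(G\cap\Sigma)=0$. We have to show that $\mu|_G$ is dominated by $(A,F)$.

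Fix a convex $\theta$ and a ball $B\Subset\Omega$. In $B$, write $\MA(\theta)=g\mu+\nu$ with $\nu\perp\mu$. Approximate $g$ in $L^1(B,\mu)$ by non-negative functions in $C_c(B)$; their $d$-th roots then approximate $g^{1/d}$. A diagonal argument provides non-negative $g_j\in C_c(B)$ such that the masses of $g_j\mu_j$ are bounded, and
$$g_j\mu_j\wk g\mu,\qquad g_j^{1/d}\mu_j\wk g^{1/d}\mu\qquad\hbox{in }B.$$
Let $\theta_j$ be given by (M3) for $\nu_j=g_j\mu_j+\nu$. Then $\theta_j\to\theta$ locally uniformly in $B$. Since $\mu_j$ is dominated,
\begin{equation}\label{eq:j}
d\,g_j^{1/d}\mu_j\le L_j\theta_j+\theta_j'(x;n_j)\,|F_j|.
\end{equation}
Lemma \ref{l:L} gives $L_j\theta_j\to L\theta$.

For the last term, let $\Lambda_j$ be the image of $|F_j|$ under $x\mapsto(x,n_j(x))$. A subsequence converges to a measure $\Lambda$ over $\Omega\times S^{d-1}$, whose first marginal is $\sigma=|F|+\tau$. Let the probabilities $\Lambda_x$ be its disintegration, and $\bar\xi(x)$ be their barycenters. Then $-F=\bar\xi\sigma$, and thus $\tau=(1-|\bar\xi|)\sigma$. For $0\le\phi\in C_c^\infty(B)$ and small $t>0$, (\ref{eq:dir}) gives
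$$\limsup_j\int\phi\,\theta_j'(x;\xi)\,d\Lambda_j\le\int\phi\,\frac{\theta(x+t\xi)-\theta(x)}t\,d\Lambda.$$
Letting $t\to0$, we deduce from (\ref{eq:j}) that in $B$,
$$d\,g^{1/d}\mu\le A[\theta]+\beta\sigma,\qquad \beta(x):=\int\theta'(x;\xi)\,d\Lambda_x(\xi)-\theta'(x;\bar\xi(x)).$$

The function $\beta$ vanishes where $|\bar\xi|=1$, because $\Lambda_x$ is then a Dirac mass. Hence $\beta\sigma\ll\tau$. It vanishes also where $\theta$ is differentiable, because $\theta'(x;\cdot)$ is then linear. The non-differentiability set of a convex function is covered by countably many Lipschitz hypersurfaces \cite{Zaj}. Therefore $\beta\sigma\ll\tau|_\Sigma$, and this term disappears when we restrict to $G$.
\enpr

The term $\mu'$ cannot be dispensed with; see the remark in Section \ref{ss:cof}.

\subsection{Relaxation}

The next result shows that the whole of $\DD$ is produced by smooth approximations.

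\begin{thm}\label{th:relax}
Let the pair $(A,F)$ have compact support in an open ball $U$. There exist smooth pairs $(A_j,F_j)$, compactly supported in $U$, such that over $\R^d$,
$$(A_j,F_j)\wk(A,F),\qquad|F_j|\wk|F|,\qquad(\det A_j)^{\frac1{d-1}}dx\wk\DD(A,F).$$
\end{thm}

Together with Theorem \ref{th:usc}, this characterizes $\DD(A,F)$ without any reference to convex functions: it is the largest limit of $(\det A_j)^{\frac1{d-1}}dx$ along smooth approximations without defect. Notice that $F_j-\Div A_j$ is solenoidal and compactly supported in a ball, hence is the divergence of a skew-symmetric test field $W_j$. Thus $A_j$ and $F_j$ are the symmetric part and the divergence of the single tensor $A_j+W_j$.

\bigskip

\bepr
Let $m=\|\DD\|$. If $m=0$, mollifications do the job, by Theorems \ref{th:main} and \ref{th:usc}. We assume $m>0$. Let $\cal C$ be the convex cone of the smooth pairs $(B,G)$ with compact support in $U$.

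\medskip

{\em Step 1: reduction.} Given finitely many smooth fields $\Phi^i:\R^d\to{\bf Sym}_d$ and $v^i:\R^d\to\R^d$, we put
$$\ell_0(B,G)=\|G\|,\qquad\ell_i(B,G)=\int\Phi^i:B+\int v^i\cdot G\quad(1\le i\le N).$$
We claim that for every $\epsilon\in(0,m)$, there is a $(B,G)\in\cal C$ such that
\begin{equation}\label{eq:constr}
\ell_i(B,G)\le\ell_i(A,F)+\epsilon\qquad(0\le i\le N)
\end{equation}
and
$$m^{1/d}\left(\int(\det B)^{\frac1{d-1}}dx\right)^{1/d'}>m-\epsilon.$$

Assume the claim. Let $\epsilon\to0$ while the $(\Phi^i,v^i)$ exhaust a countable family that is dense in the continuous fields over $\overline U$, is stable under a change of sign, and contains $(I_d,0)$. We obtain a sequence of bounded masses, with $(A_j,F_j)\wk(A,F)$ and $\limsup\|F_j\|\le\|F\|$. Hence $|F_j|\wk|F|$. The measures $(\det A_j)^{\frac1{d-1}}dx$ are bounded by Theorem \ref{th:main}. Each cluster point has mass at least $m$, and is at most $\DD$ by Theorem \ref{th:usc}. It thus equals $\DD$.

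\medskip

{\em Step 2: Lagrange multipliers.} Suppose that the claim fails. By (\ref{eq:loc}), $\DD$ has compact support in $U$. Let $f_k\,dx\wk\DD$ be mollifications, and
$$J_k(B)=\int(f_k\det B)^{\frac1d}dx.$$
This functional is non-negative, concave and homogeneous of degree one. By H\"older's inequality, $J_k(B)\le m-\epsilon$ whenever $(B,G)\in\cal C$ satisfies (\ref{eq:constr}). A mollification of $(A,F)$ satisfies these convex constraints with $\epsilon/2$ instead of $\epsilon$. The Kuhn--Tucker theorem therefore provides $\lambda_{ik}\ge0$ such that
$$J_k(B)\le m-\epsilon+\sum_{i=0}^N\lambda_{ik}\left(\ell_i(B,G)-\ell_i(A,F)-\epsilon\right)\qquad\hbox{over }{\cal C}.$$
Evaluating at this mollification, we find $\sum_i\lambda_{ik}\le2m/\epsilon$. Let us write
$$P_k(B,G):=\sum_i\lambda_{ik}\ell_i(B,G)=\int\Phi_k:B+\int v_k\cdot G+\lambda_k\|G\|.$$
Evaluating at $t(B,G)$, with $t=0$ and then $t\to\infty$, we obtain
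\begin{equation}\label{eq:P}
P_k(A,F)\le m-\epsilon,\qquad J_k\le P_k\quad\hbox{over }{\cal C}.
\end{equation}

\medskip

{\em Step 3: a potential.} Let $X$ be the space of the $g\in C_c^\infty(U)$ with zero integral. Each of them is the divergence of a test field. Define
$$p(g)=\inf\{P_k(B,G)-J_k(B)\ ;\ \dv(G-\Div B)=g\},$$
where $B\ge0$ and $G$ are smooth and compactly supported in $U$. We have $p<+\infty$. If $\dv G'=-g$, then (\ref{eq:P}) gives $p(g)\ge-P_k(0,G')$. Thus $p$ is finite and sublinear. By the Hahn--Banach theorem, there is a linear form $\omega\le p$ over $X$.

The choice $B=0$ gives $\omega(\dv G)-\int v_k\cdot G\le\lambda_k\|G\|$. Hence $G\mapsto\omega(\dv G)$ is represented by a bounded field. This field is orthogonal to the solenoidal test fields, so it is a gradient. In other words,
$$\omega(g)=\int w_kg\,dx,\qquad|\nabla w_k+v_k|\le\lambda_k\quad\hbox{a.e. in }U,$$
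for some Lipschitz function $w_k$, which we take equal to zero at the center of $U$.

The choice $G=0$ gives $J_k(B)\le\langle\Phi_k+\Hs w_k,B\rangle$ for every test field $B\ge0$. Therefore $H_k=\Phi_k+\Hs w_k$ is a measure with values in ${\bf Sym}_d^+$. Take for $B$ the product of a scalar function and a constant matrix. With (\ref{eq:agm}), we obtain
\begin{equation}\label{eq:H}
\det H_k\ac\ge d^{-d}f_k\qquad\hbox{a.e. in }U.
\end{equation}

\medskip

{\em Step 4: contradiction.} Along a subsequence, the multipliers converge and $(\Phi_k,v_k,\lambda_k,w_k)\to(\Phi,v,\lambda,w)$ uniformly in $U$. Let $P$ be the limit of $P_k$. We have $\Hs w\ge-\Phi$, so that $w$ is semi-convex, and $|\nabla w+v|\le\lambda$ almost everywhere. Since $v$ is continuous,
\begin{equation}\label{eq:wprime}
w'(x;\xi)\le\lambda-v(x)\cdot\xi\qquad\hbox{for all }x\in U,\ |\xi|=1.
\end{equation}

Fix $\delta>0$ and $x_0\in U$, and let $q$ be the quadratic form with Hessian $\Phi(x_0)+\frac\delta2I_d$. In a small ball around $x_0$, we have $\Phi_k\le\Hs q\le\Phi+\delta I_d$ for large $k$. There, $w_k+q$ is convex, and $\MA(w_k+q)\ge d^{-d}f_k\,dx$ by (\ref{eq:H}) and (M1). Passing to the limit, $\MA(w+q)\ge d^{-d}\DD$. Then (\ref{eq:dom}) gives
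$$\DD\le A[w+q]\le A[w]+\Phi:A+\delta\Tr A.$$
As $x_0$ and $\delta$ are arbitrary, $\DD\le A[w]+\Phi:A$ in $U$. We test this against a function $\phi\ge0$ that equals $1$ near the supports of $A$ and $F$. By (\ref{eq:ibp}), $\langle Lw,\phi\rangle=0$. With (\ref{eq:pairing}), (\ref{eq:wprime}) and (\ref{eq:P}), we arrive at
$$m\le\int\Phi:A+\int(\lambda-v\cdot n)\,d|F|=P(A,F)\le m-\epsilon,$$
which is absurd.
\enpr

\section{Singularities {\em vs} determinantal measure}\label{s:sing}

\subsection{Tangent cones and Dirac masses}

The homogeneous tensors of degree $1-d$ are described in Proposition 3.1 of \cite{Ser_CI}. In polar coordinates $x=se$, they are the measures
$$T_\lambda=e\otimes e\;ds\,d\lambda(e),$$
where $\lambda\ge0$ is a finite measure over $S^{d-1}$. They turn out to describe every tensor at small scales.

\begin{thm}\label{th:atom}
Let $(A,F)$ be a pair over $\Omega$, let $x\in\Omega$ and $F_x=F(\{x\})$. As $r\to0$, the measures $A_r(E)=r^{-1}A(x+rE)$ converge weakly to some $T_{\lambda_x}$, with $\int e\,d\lambda_x=F_x$. Moreover,
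$$\DD(A,F)(\{x\})=V(S_x),\qquad S_x:=\lambda_x+|F_x|\,\delta_{-F_x/|F_x|},$$
where the last term is absent if $F_x=0$.
\end{thm}

When $A$ is a DPT equal to $T_\lambda$ near the origin, we recover the determinantal mass of \cite{Ser_HS}.

\bigskip

\bepr
Take $x=0$. The function $\sqrt{r^2+|y|^2}$ is convex and $1$-Lipschitz, and its Hessian is larger than $\frac1{3r}I_d$ in $B_r$. Lemma \ref{l:pair}, applied in a fixed ball, thus gives $\Tr A(B_r)\le Cr$ for small $r$. Hence the $A_r$ are locally bounded. They form pairs with the measures $F_r(E)=F(rE)$, which tend to $F_0\delta_0$. Let $T$ be a cluster point, and $L_T$ be the operator of the pair $(T,F_0\delta_0)$. We have $\Tr T(B_R)\le CR$ for all $R>0$.

If $\theta$ is convex, $\theta_r(y)=r^{-1}(\theta(ry)-\theta(0))$ converges locally uniformly to the support function $h$ of $\partial\theta(0)$. We have $\langle L_r\theta_r,\phi\rangle=\langle L\theta,\phi(\cdot/r)\rangle$, and $L\theta$ is a measure by Lemma \ref{l:pair}. Lemma \ref{l:L} therefore gives
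\begin{equation}\label{eq:blow}
L_Th=L\theta(\{0\})\,\delta_0.
\end{equation}

The choice $\theta=|y|$ shows that $T:(I_d-e\otimes e)=0$ away from the origin. Since $T\ge0$ and $T(\{0\})=0$, this means $T=e\otimes e\,\kappa$ with $\kappa=\Tr T$. Test the definition of a pair against $a(s)b(e)$, where $a\in C_c^\infty(0,\infty)$ and $b\ge0$ is smooth. We find $\int a''(s)b(e)\,d\kappa=0$. The image of $b\kappa$ under $y\mapsto|y|$ thus has an affine density over $(0,\infty)$. Because $\kappa(B_R)\le CR$, this density is constant. Hence $\kappa=ds\,d\lambda$, that is $T=T_\lambda$.

Let now $\phi=\phi(s)$ be a radial test function, equal to $1$ near the origin. For smooth $w$, (\ref{eq:ibp}) reads
$$\langle L_Tw,\phi\rangle=-\iint(\phi''w+2\phi'\partial_sw)\,ds\,d\lambda=\iint\phi''(s)\,w(se)\,ds\,d\lambda(e).$$
By mollification this holds for $w=h$. As $\int_0^\infty s\phi''ds=1$, we get $\langle L_Th,\phi\rangle=\int h\,d\lambda$. For linear $h$, this says $F_0=\int e\,d\lambda$. In general, (\ref{eq:blow}) gives $\int h\,d\lambda=L\theta(\{0\})$, which does not depend upon the cluster point. Here $\theta=h$ may be any support function, and the differences of support functions are dense in $C(S^{d-1})$. Thus $\lambda$ is unique and the whole family $A_r$ converges.

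Finally, (\ref{eq:pairing}) gives
$$A[\theta](\{0\})=\int h\,d\lambda+h(-F_0)=\int h\,dS_0,$$
while $\MA(\theta)(\{0\})=|\partial\theta(0)|$. Therefore $c\delta_0$ is dominated if and only if $d\,c^{1/d'}|K|^{1/d}\le\int h_K\,dS_0$ for every convex body $K$, that is $c\le V(S_0)$.
\enpr

Theorems \ref{th:def}, \ref{th:main} and \ref{th:atom} together prove (\ref{eq:intro}).

\begin{prop}\label{p:ac}
If $A\in L^{d'}_{\rm loc}(\Omega)$, then $\DD(A,F)=(\det A)^{\frac1{d-1}}dx$.
\end{prop}

\bepr
We use the covering argument that is customary in concentration-compactness; compare with \cite{DT2}. H\"older's inequality gives $r^{-1}\Tr A(B_{2r})\le C\|A\|_{L^{d'}(B_{2r})}$. Thus every $\lambda_x$ vanishes, and $F$ has no atom. Let $E\subset\Omega$ be compact and Lebesgue-negligible. Cover it by balls $B_r(x_i)$, with $x_i\in E$, whose doubles have bounded overlap. Summing (\ref{eq:loc}), we have
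$$\DD(E)\le C\int_{E+B_{2r}}|A|^{d'}dx+C\,|F|(E+B_{2r})\,\sup_{x\in E}\,|F|(B_{2r}(x))^{\frac1{d-1}}.$$
The right-hand side tends to zero with $r$.
\enpr

The exponent is optimal: if $\lambda$ is uniform, $T_\lambda$ belongs to $L^p_{\rm loc}$ for all $p<d'$, and $\DD(T_\lambda)$ has an atom.

\subsection{Cofactor matrices}\label{ss:cof}

If $\psi,\theta$ are smooth and convex, $\MA(t\psi+\theta)$ is a polynomial in $t\ge0$. Its coefficients are non-negative, being mixed discriminants, and that of $t^{d-1}$ is $\widehat{\Hs\psi}:\Hs\theta\,dx$. By (M1) and interpolation in $t$, the coefficients converge weakly when $\psi$ and $\theta$ converge locally uniformly.

Let now $\psi$ be any convex function over $\R^d$. Taking $\theta$ quadratic, we see that $\widehat{\Hs\psi^\epsilon}$ converges weakly to a DPT, denoted $A=\widehat{\Hs\psi}$. By Lemma \ref{l:L}, we have for every convex $\theta$,
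\begin{equation}\label{eq:mixed}
A[\psi]=d\,\MA(\psi),\qquad\MA(t\psi+\theta)\ge t^{d-1}A[\theta].
\end{equation}

\begin{thm}\label{th:cof}
For every convex function $\psi$, one has $\DD(\widehat{\Hs\psi})=\MA(\psi)$.
\end{thm}

\bepr
By Theorem \ref{th:def}, $\MA(\psi^\epsilon)\le\DD(\widehat{\Hs\psi^\epsilon})$. Theorem \ref{th:usc} then gives $\MA(\psi)\le\DD$. This half of the statement is a case of the mixed Monge--Amp\`ere inequality \cite{Din,Le}.

Conversely, take $\theta=\psi$ in (\ref{eq:dom}). By (\ref{eq:mixed}), the density of $\DD$ with respect to $\MA(\psi)$ is at most $1$. It remains to exclude a compact set $E$ with $\MA(\psi)(E)=0<\DD(E)$. Given such a set, (M2) provides $\eta$ with $\MA(\eta)=\DD|_E$. Then $A[\eta]\ge\DD|_E$ by (\ref{eq:dom}), whence $\MA(t\psi+\eta)\ge t^{d-1}\DD|_E$ by (\ref{eq:mixed}). Using (\ref{eq:dom}) once more,
$$d\,t^{1/d'}\DD(E)\le A[t\psi+\eta](E)=A[\eta](E).$$
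This is impossible for large $t$.
\enpr

\paragraph{Remark.} Let $H=\{x_d=0\}$, with area measure $\delta_H$, and
$$A_j={\rm diag}\left(\delta_H\,I_{d-1},\,{\bf1}_{\{|x_d|<1/j\}}\right).$$
Near $H$, this is the cofactor tensor of $\psi=\frac12(x_1^2+\cdots+x_{d-1}^2)+\max\{x_d,0\}$, so that $\DD(A_j)\ge\delta_H$. The limit is the DPT $A={\rm diag}(\delta_HI_{d-1},0)$. For a cut-off function $\phi$, the measure $S_{\Div(\phi A)}$ is carried by a hyperplane. Theorem \ref{th:main} and locality thus give $\DD(A)=0$. Here $\tau=2\delta_H$, and the term $\mu'$ in Theorem \ref{th:usc} is really present.

\subsection{Cases of equality}\label{ss:eq}

Let $K$ be any convex body containing $\overline{B_R}$ in its interior. Take $\psi=\frac12\max\{|x|^2,R^2\}$ and $A={\bf1}_K\widehat{\Hs\psi}$. This tensor equals $I_d$ in $K\setminus\overline{B_R}$, vanishes in $B_R$, and has a singular part on $\partial B_R$. The measure $S_{\Div A}$ is the surface area measure of $K$. By Theorem \ref{th:cof}, $\DD(A)$ has density $1$ in $K\setminus\overline{B_R}$, and gives the mass $|B_R|$ to the sphere. Hence
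$$\|\DD(A)\|=|K|=V(S_{\Div A}).$$
When $K$ is the unit ball, both inequalities in (\ref{eq:main}) are equalities for every $R<1$, whereas the left-hand side of (\ref{eq:serre}) tends to zero as $R\to1$.

For a second example, let $\gamma$ be a probability with compact support in $(0,1)$. Take $\psi=\sum_iu(x_i)$ with $u''=\gamma$, and $A={\bf1}_{(0,1)^d}\widehat{\Hs\psi}$. This tensor is diagonal, with $a_{ii}=dx_i\prod_{k\ne i}d\gamma(x_k)$ in the cube. The measure $S_{\Div A}$ is that of the unit cube, and $\DD(A)=\gamma^{\otimes d}$. Thus (\ref{eq:prod}) and the first inequality in (\ref{eq:main}) read $1\le1$. If $\gamma$ is a Cantor measure, both the integral in (\ref{eq:serre}) and the Dirac masses vanish.

\subsection{Is there a pointwise improvement?}

One might hope to improve (\ref{eq:serre}) by means of another function of $A(x)$. Theorem 3.1 of \cite{Ser_CI} excludes the immanants. An elementary construction excludes every function, up to a constant factor.

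\begin{prop}
Let $f:{\bf Sym}_d^+\to\R^+$ be continuous and homogeneous of degree $d'$. An estimate $\int_Bf(T)\,dx\le c\|T\vec n\|^{d'}$ holds for all integrable DPTs with integrable trace over the unit ball $B$, if and only if $f\le C\det^{\frac1{d-1}}$ for some $C$.
\end{prop}

\bepr
The condition is sufficient by (\ref{eq:bdd}). Conversely, let $M$ be positive definite, say $M={\rm diag}(m_1,\ldots,m_d)$ in orthonormal coordinates. Let $T$ be diagonal, with $t_{ii}=m_i$ in the tube $\{|x_k|<\epsilon m_k/2,\ \forall k\ne i\}$ and $t_{ii}=0$ elsewhere. This is a DPT, with $\|T\vec n\|\le2d\,\epsilon^{d-1}\det M$. For small $\epsilon$, it equals $M$ in a box of volume $\epsilon^d\det M$ contained in $B$. Hence $f(M)\le c\,(2d)^{d'}(\det M)^{\frac1{d-1}}$. Singular matrices follow by continuity.
\enpr

\paragraph{Comment.} Two questions are left open. The first is whether, when $F=\Div A$, the sequence in Theorem \ref{th:relax} can always be chosen with $F_j=\Div A_j$. By Proposition \ref{p:ac}, mollification achieves this when $A\in L^{d'}$. The second is whether, when $\bar A$ is positive definite, equality in Theorem \ref{th:per} forces $A$ to be the cofactor tensor of a convex function.

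\end{document}
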